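\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Stars}{\mathcal{S}}
\newcommand{\conj}[1]{\langle #1\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\src}{\mathsf{source}}
\newcommand{\snk}{\mathsf{sink}}
\newcommand{\rows}{\mathrm{rows}}

\title{Asymptotically Optimal Contact Networks without Negations\\
for All Monotone Boolean Functions, with an Application to Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine how many contacts are needed, in the worst case, to compute a
monotone Boolean function of $n$ variables by an undirected contact network without negated
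contacts. With $W=\binom{n}{\lfloor n/2\rfloor}$, the answer is $(1+o(1))W/n$. This matches the
counting bound for a model that goes back to Gilbert (1954). The proof rests on a code for
monotone functions whose length is governed by the number of sensitive edges. It lets us write any
monotone function as a disjunction of $(1+o(1))W/n$ terms, each of which costs one contact.
The resulting network has unwanted conducting paths. We make them harmless by putting it in
series with two networks of negligible size.

The same decomposition shows that every monotone function has a monotone formula with
$(1+o(1))W/\log_2 n$ leaves, which is again optimal, and that the worst-case monotone depth is
$n-\frac12\log_2 n-\log_2\log_2 n+O(1)$. For almost all monotone functions, negations therefore
save only a vanishing fraction of the contacts or leaves.
\end{abstract}

\section{Introduction}

\subsection{Monotone Contact Networks}

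In this paper we study the worst-case cost of computing monotone Boolean functions without
negations, in two of the oldest models of switching theory. A \emph{contact network} is an
undirected multigraph with two terminals whose edges, the \emph{contacts}, are labelled with
literals. It accepts an input if the contacts with true literals connect the terminals. It is
\emph{monotone} if no literal is negated. (One also speaks of closing contacts or front contacts.)

Let $K_+(n)$ be the least number of contacts that suffices for computing any monotone function of
$n$ variables by a monotone network. Throughout we write
\[ W=\binom{n}{\lfloor n/2\rfloor}=(1+o(1))\sqrt{2/\pi}\cdot 2^n/\sqrt n . \]
Worst-case measures of this kind are called Shannon functions. The following results form the
background of our work.

\begin{enumerate}[(1)]
\item For arbitrary Boolean functions, with negations allowed, counting gives the lower bounds
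$(1-o(1))2^n/n$ for contact networks~\cite{Sha49} and $(1-o(1))2^n/\log n$ for
formulas~\cite{RS42}. Lupanov~\cite{Lup58,Lup60} proved that both are asymptotically attained.

\item Gilbert~\cite{Gil54} studied monotone networks and noted that there are at least $2^W$
monotone functions. Counting then gives $K_+(n)\ge(1-o(1))W/n$. Kleitman~\cite{Kle69} showed that
the number of monotone functions is only $2^{(1+o(1))W}$.

\item For circuits of binary gates with negations, Ugol'nikov~\cite{Ugo76} and
Pippenger~\cite{Pip78} showed that $(1+o(1))W/n$ gates suffice for all monotone functions.

\item For monotone circuits, Pippenger~\cite{Pip78} obtained $O(W\log n/n)$ gates, and
Andreev~\cite{And88} reached the counting bound.

\item Bounds of the optimal order for the class of monotone functions in the contact and formula
models go back to Red'kin~\cite{Red79} and Andreev~\cite{And85}. Accounts of this line of work
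can be found in~\cite{Kor03,Kor12} and~\cite[Chapter~4]{Weg87}.
\end{enumerate}

As far as we know, it has remained open whether the counting bound is asymptotically attained by
contact networks and by formulas when negations are forbidden.\footnote{We have not seen the
Russian originals of~\cite{And85,And88,Red79}. We claim no novelty for the orders of magnitude of
the size bounds, nor for any model with negations.}
The restriction is a real one, since negated contacts help for some monotone
functions~\cite{Lup62}. It also removes the main tool of the classical constructions. These use
trees of complementary contacts $x_j,\bar x_j$ to keep current from flowing backwards through
shared parts of the network. In a monotone tree, two branches can conduct at the same time.

Our main result is that the counting bound is nevertheless the truth.

\begin{theorem}\label{thm:networks}
We have $K_+(n)=(1+o(1))W/n$. More precisely:
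\begin{enumerate}[\upshape(i)]
\item Every monotone function of $n$ variables is computed by a monotone contact network with at
most $(1+o(1))W/n$ contacts.
\item For each $\varepsilon>0$, almost all monotone functions of $n$ variables require
$(1-\varepsilon)W/n$ contacts, even if negated contacts are allowed.
\end{enumerate}
\end{theorem}

\subsection{Monotone Formulas}

A \emph{monotone formula} is a binary tree with $\wedge$ and $\vee$ at the inner nodes and
variables at the leaves. Its \emph{size} is the number of leaves. Such formulas correspond to
monotone series-parallel networks. Let $L_+(n)$ and $D_+(n)$ be the Shannon functions for their
size and their depth. The first half of the proof of Theorem~\ref{thm:networks} also gives the
following.

\begin{theorem}\label{thm:formulas}
We have $L_+(n)=(1+o(1))W/\log n$ and $D_+(n)=n-\frac12\log n-\log\log n+O(1)$. More precisely:
\begin{enumerate}[\upshape(i)]
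\item Every monotone function of $n$ variables has a monotone formula of size at most
$(1+o(1))W/\log n$ and depth at most $\log(W/\log n)+5+o(1)$.
\item For each $\varepsilon>0$, almost all monotone functions of $n$ variables require size
$(1-\varepsilon)W/\log n$ and depth $\log((1-\varepsilon)W/\log n)$, even if negated variables are
allowed.
\end{enumerate}
\end{theorem}

The depth bound is not a formal consequence of the size bound, as monotone depth can exceed the
logarithm of monotone formula size by a constant factor~\cite{Ser19}. In both theorems, part~(ii)
is the classical counting argument, and our contribution is part~(i).

\subsection{Conventions and Notation}

Logarithms are binary and $[n]=\{1,\dots,n\}$. We assume that $n$ is sufficiently large. All
asymptotic estimates are uniform in the function to be computed. We put
$W_m=\binom{m}{\lfloor m/2\rfloor}$, so that $2W_{n-1}=(1+o(1))W$ and $W_{n-k}=O(W/2^k)$ for
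$k\le n/2$.

Inputs are identified with subsets of $[n]$, also called \emph{points}. For $j\notin x$, the point
$x+j=x\cup\{j\}$ is an \emph{upper neighbour} of $x$, and $x$ is a \emph{lower neighbour} of $x+j$.
We write $\conj z$ for the conjunction of the variables in $z$. For a family $Y$ of points, $\up Y$
and $\down Y$ consist of all supersets and all subsets, respectively, of members of $Y$.

Let $g$ be monotone. Its \emph{zeros} and \emph{ones} are the points where it takes these values,
and its \emph{minterms} are its minimal ones. A \emph{boundary edge} with \emph{direction} $j$ is a
pair $(x,x+j)$ with $g(x)=0$ and $g(x+j)=1$. The number of boundary edges is $e(g)$.

We describe networks in terms of \emph{links}. A link is an undirected edge labelled with a
monotone formula. It stands for a private copy of the corresponding series-parallel network, and it
costs one contact per leaf. Links labelled with the constant $1$ are contracted and links labelled
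with $0$ are deleted. For networks, $\wedge$ and $\vee$ denote series and parallel composition.

\subsection{Techniques Used}

Two ideas are taken from Lupanov~\cite{Lup58,Lup60}. One is to build each member of a dictionary of
small functions rarely and to use it often. The other is to group inputs into spheres in which a
single literal tells them apart. Our one-sided spheres are obtained by random covering, as for the
asymmetric covering codes of~\cite{CEK02}.

We count along random chains in the manner of Lubell~\cite{Lub66}. Our code for monotone functions
uses the container method of Kleitman and Winston~\cite{KW82} and Sapozhenko~\cite{Sap89};
see~\cite{BTW16} for a container proof of Kleitman's theorem. The guards in
Section~\ref{sec:guards} play a role similar to that of the threshold functions in Berkowitz's
treatment of slice functions~\cite{Ber82}.

For the upper bounds we use three standard results without proof. Sperner's theorem says that an
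antichain of points has at most $W$ members. Kraft's theorem says that a prefix-free binary code
with lengths $\ell_i$ exists if $\sum_i2^{-\ell_i}\le1$. Hoeffding's inequality~\cite{Hoe63} says
that the number of successes in $m$ draws, with or without replacement, deviates from its mean by
$\lambda$ or more in a given direction with probability at most $\exp(-2\lambda^2/m)$.

\section{Monotone Networks that Meet the Counting Bound}\label{sec:networks}

Fix a non-constant monotone function $f$ on $[n]$, and let $A$ be its set of minterms. We describe a
randomised construction of a monotone network. Every outcome computes $f$, and the expected number
of contacts is at most $(1+o(1))W/n$. We begin with an informal account.

\subsection{Proof Sketch}

To meet the counting bound, nearly every contact has to carry $n$ bits of information about $f$. We
set aside a random set $V$ of slightly more than $\log n$ variables and write $f$ as a disjunction
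of terms $\conj z\wedge\tau$. Here $z$ avoids $V$, and $\tau$ is a \emph{pattern}, that is, a
function on $V$ from a dictionary of size $2^{n-o(n)}$. The conjunctions $\conj z$ are provided by
trees that grow from one terminal, and the patterns are attached to the other terminal. A term is
then one contact between the two sides. Three problems have to be solved.

First, there must be only $(1+o(1))W/n$ terms. The boundary of $f$ may wander through many levels of
the cube, so the restrictions of $f$ to small subcubes vary widely in complexity. We show that a
monotone function $g$ of $d$ variables can be described with about $2e(g)/d$ bits. Boundary edges
add up over subcubes, and the total comes to $(1+o(1))W$ bits. Cutting the descriptions into pieces
of about $n$ bits yields the patterns.

Second, the trees must be much smaller than the number of terms. We let one leaf serve a whole
\emph{star} of sets $z$, which differ in the choice of a single variable. This only pays off if
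minterms tend to occur together in stars. They do, because they form an antichain.

Third, current can enter a shared pattern from one leaf and leave it towards another. We arrange the
sharing so that this can only matter if the input contains some additional variables, beyond those
of the term being tested. A \emph{guard} is a function that accepts the relevant minterms, and whose
acceptance forces $f=1$ whenever those additional variables are present. A guard needs to follow the
boundary of $f$ only roughly, which makes it cheap. We put two guards in series with the network.

Sections~\ref{sec:chains} to~\ref{sec:tables} prepare the decomposition and will be reused for
formulas. The network is built in Sections~\ref{sec:clean} to~\ref{sec:assembly}.

\subsection{Minterms along a Random Chain}\label{sec:chains}

For $I\subseteq[n]$, call a set $z\subseteq[n]\setminus I$ \emph{$I$-occupied} if $z\cup v\in A$ for
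some $v\subseteq I$. The bound on $e(f)$ behind part~(i) of the next lemma is
classical~\cite{ONe71}. Part~(ii) says that the minterms lie in few subcubes.

\begin{lemma}\label{lem:chains}
Let $I$ be a uniformly random $k$-subset of $[n]$.
\begin{enumerate}[\upshape(i)]
\item The expected number of boundary edges of $f$ with direction in $I$ is at most $kW_{n-1}$.
\item The expected number of $I$-occupied sets is at most $(k+1)W_{n-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformly random ordering of $[n]$, independent of $I$. Its prefixes form a maximal
chain.

(i) The chain contains exactly one boundary edge. It contains a given pair $(x,x+j)$ with
probability $1/\bigl(n\binom{n-1}{|x|}\bigr)\ge1/(nW_{n-1})$. Hence $e(f)\le nW_{n-1}$. Each
direction lies in $I$ with probability $k/n$.

(ii) For $0\le t\le n-k$, let $z_t$ consist of the first $t$ elements of $[n]\setminus I$ in $\pi$.
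Given $I$, each subset of $[n]\setminus I$ is one of the $z_t$ with probability at least
$1/W_{n-k}$. So it suffices to show that the expected number of $I$-occupied $z_t$ is at most $k+1$.

Obtain $\pi'$ from $\pi$ by moving $I$ to the front, and $\pi''$ by moving $I$ to the back, keeping
the order within $I$ and within its complement. Since $I$ is uniform, each of $\pi'$ and $\pi''$ is
a uniformly random ordering. Let $\theta'$ and $\theta''$ be the lengths of their shortest prefixes
that are ones of $f$. Then $\E[\theta']=\E[\theta'']$.

Put $t_0=\min\{t\mid f(z_t\cup I)=1\}$ and $t_1=\min(\theta'',n-k)$. We have
$\theta'-k\le t_0\le t_1\le\theta''$. If $t<t_0$, all points $z_t\cup v$ with $v\subseteq I$ are
zeros. If $t>t_1$, they all properly contain $z_{t_1}$, which in this case is a one. Thus at most
$t_1-t_0+1\le\theta''-\theta'+k+1$ of the $z_t$ are $I$-occupied. Now take expectations.
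\end{proof}

Let $R\subseteq[n]$ have size $r$. A \emph{star} with \emph{centre} $y\subseteq R$ is either a
non-empty family of upper neighbours of $y$ inside $R$, or the singleton $\{y\}$. In both cases all
members $u$ have the same size and satisfy $y\subseteq u$ and $|u\setminus y|\le1$.

The \emph{random star partition} of the subsets of $R$ is formed as follows. Mark each
$y\subseteq R$ independently with probability $p=(\ln r)^2/r$. Each $u\subseteq R$ with a marked
lower neighbour joins the star centred at one such neighbour. Every other $u$ is a \emph{loner} and
forms the star $\{u\}$ with centre $u$. For a star $\sigma$ and $\bar x\subseteq[n]\setminus R$, put
\[ \mu(\sigma,\bar x)=\#\{u\in\sigma\mid\bar x\cup u\in A\}. \]

\begin{lemma}\label{lem:stars}
Let $r\le n$ be sufficiently large, let $R$ be a uniformly random $r$-subset of $[n]$, and let
$\Stars$ be its random star partition. For $1\le h\le r$,
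\[ \E\Bigl[\sum_{\sigma\in\Stars}\ \sum_{\bar x\subseteq[n]\setminus R}
   \min(\mu(\sigma,\bar x),h)\Bigr]=O\bigl(W\sqrt{h/r}\,\log^2r\bigr). \]
\end{lemma}

\begin{proof}
Let $J(x)=\{j\notin x\mid x+j\in A\}$. We first show that for $0<s\le n$,
\begin{equation}\label{eq:hazard}
\sum_{x\subseteq[n]}\min(|J(x)|,s)\le3W\sqrt{sn}.
\end{equation}
Take a uniformly random maximal chain $x_0\subset\dots\subset x_n$ and put
$m_t=\min(|J(x_t)|,s)$. Every point lies on the chain with probability at least $1/W$, so it is
enough to prove $\E[\sum_tm_t]\le3\sqrt{sn}$.

The sets $J(x_t)$ are pairwise disjoint, because $A$ is an antichain. Moreover, if $x_t$ contains an
element of $J(x_{t'})$ for some $t'\le t$, then $f(x_t)=1$ and $m_t=0$. Let $\theta$ be the first
time at which $m_0+\dots+m_\theta\ge\sqrt{sn}$. If there is none, the whole sum is below
$\sqrt{sn}$. Otherwise the sum up to time $\theta$ is at most $\sqrt{sn}+s\le2\sqrt{sn}$. The set
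$J=J(x_0)\cup\dots\cup J(x_\theta)$ has at least $\sqrt{sn}$ elements, and it is disjoint from
$x_\theta$ since $m_\theta>0$. Given $x_0,\dots,x_\theta$, the expected number of further steps until
the chain picks an element of $J$ is $(n-\theta+1)/(|J|+1)\le n/|J|\le\sqrt{n/s}$. Each of these
steps contributes at most $s$, and later steps contribute nothing. This proves~\eqref{eq:hazard}.

If $\sigma$ consists of upper neighbours of a marked centre $y$, then
$\mu(\sigma,\bar x)\le|J(\bar x\cup y)\cap R|$. By Jensen's inequality and~\eqref{eq:hazard} with
$s=hn/r$, the expected contribution of these stars is at most
\[ p\sum_{x\subseteq[n]}\E[\min(|J(x)\cap R|,h)]
   \le\frac{pr}n\sum_{x\subseteq[n]}\min\Bigl(|J(x)|,\frac{hn}r\Bigr)\le3pW\sqrt{hr}. \]

The loners contribute the number of minterms $x$ for which $x\cap R$ is a loner. At most
$2^n\exp(-n/18)=O(W/r)$ points have $|x|<n/3$. For any other point, $|x\cap R|<r/4$ has probability
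at most $\exp(-r/72)$, so $x\cap R$ is a loner with probability at most
$\exp(-r/72)+(1-p)^{r/4}=O(1/r)$. As $|A|\le W$, the expected contribution of loners is $O(W/r)$.
\end{proof}

\subsection{A Code Whose Length Follows the Boundary}\label{sec:code}

In this subsection $g$ is a monotone function of $d$ variables, and $d$ is sufficiently large. Call
a point $v$ \emph{balanced} if $\bigl||v|-d/2\bigr|\le d^{2/3}$. By Hoeffding's inequality, at most
$\nu=2^d/d^5$ points are unbalanced. A zero of $g$ is \emph{deep} if at least $d^{1/3}$ of its upper
neighbours are zeros, and \emph{shallow} otherwise. A balanced shallow zero is the lower end of at
least $d/3$ boundary edges. Hence
\begin{equation}\label{eq:shallow}
\#\{\text{shallow zeros of }g\}\le3e(g)/d+\nu .
\end{equation}

\begin{lemma}\label{lem:fingerprint}
There is a family $Y(g)$ of zeros of $g$ such that $\down Y(g)$ contains all deep zeros and
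$|Y(g)|=O(d^{-1/3}\log d)\cdot e(g)/d+O(2^d/d^4)$.
\end{lemma}

\begin{proof}
Select each zero independently with probability $4d^{-1/3}\ln d$. Let $Y$ consist of the selected
shallow zeros and of the deep zeros without a selected upper neighbour. A deep zero belongs to $Y$
with probability at most $d^{-4}$. By~\eqref{eq:shallow}, the expected size of $Y$ obeys the claimed
bound, and we fix an outcome that does.

Starting from a deep zero, move to a selected upper neighbour as long as the current point is deep
and has one. The walk ends in $Y$, so its starting point lies in $\down Y$.
\end{proof}

We fix $Y(g)$ for every $g$ once and for all.

\begin{lemma}\label{lem:code}
The monotone functions of $d$ variables have a prefix-free binary code whose lengths $\ell(g)$
satisfy the following.
\begin{enumerate}[\upshape(i)]
\item $\ell(g)\le\bigl(2+O(d^{-1/3}\log^2d)\bigr)\,e(g)/d+O(2^d/d^3)$. In particular,
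$\ell(g)=O(2^d)$.
\item If the set of ones of $g$ is $\up X$, or the set of zeros of $g$ is $\down X$, then
$\ell(g)\le4|X|\log d+O(2^d/d^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing over all families $X$ of points gives $\sum_Xd^{-4|X|}=(1+d^{-4})^{2^d}$. By Kraft's
theorem, these families have a prefix-free code with lengths at most $4|X|\log d+O(2^d/d^4)$. We
call it the \emph{sparse code}. We allow three kinds of descriptions of $g$, distinguished by two
leading bits, and take a shortest one as the codeword. The first two kinds give a family $X$ as
in~(ii) in the sparse code. This proves~(ii).

For the third kind, let $Z$ be the set of zeros, $Z_0=\down Y(g)\subseteq Z$ and
$M=Z\setminus Z_0$. All points of $M$ are shallow, so $|M|\le3e(g)/d+\nu$. Define the container
\[ C=\{v\notin Z_0\mid v\text{ is balanced and has at most }d^{2/3}
   \text{ lower neighbours outside }Z_0\}. \]
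It is determined by $Y(g)$. The description consists of $Y(g)$ and $M\setminus C$ in the sparse code,
followed by the $|C|$ values of $g$ on $C$. Such descriptions are self-delimiting, and they
determine $Z=Z_0\cup(M\setminus C)\cup(Z\cap C)$.

A balanced point of $M\setminus C$ has more than $d^{2/3}$ lower neighbours outside $Z_0$. These are
zeros and therefore lie in $M$. Each point of $M$ has fewer than $d^{1/3}$ upper neighbours in $M$.
Counting neighbouring pairs in $M$ gives
\[ |M\setminus C|\le d^{-1/3}|M|+\nu . \]

It remains to bound $|C|$. The number of cube edges leaving a downward closed family $Z'$ is
$\sum_{v\in Z'}(d-2|v|)$, since $\sum_{v\in Z'}(d-|v|)$ edges have their lower end in $Z'$ and
$\sum_{v\in Z'}|v|$ edges have both ends there. Applying this to $Z$ and $Z_0$, the number of edges
leaving $Z_0$ is
\[ e(g)+\sum_{v\in M}(2|v|-d)\le e(g)+2d^{2/3}|M|+d\nu\le(1+6d^{-1/3})\,e(g)+3d\nu . \]
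Each point of $C$ is the upper end of at least $d/2-2d^{2/3}$ of them. Hence
$|C|\le(2+O(d^{-1/3}))\,e(g)/d+O(\nu)$. The description has length at most
$|C|+4(|Y(g)|+|M\setminus C|)\log d+O(2^d/d^4)$, and~(i) follows with Lemma~\ref{lem:fingerprint}.
\end{proof}

\subsection{Tables of Patterns}\label{sec:tables}

Let $\beta\le n$ be an integer that tends to infinity with $n$. It is the number of bits that one
contact, or later one leaf, is meant to carry. Put
\[ d=\lfloor\tfrac12\log\beta\rfloor,\qquad D=\lceil\log(\beta d^3)\rceil=O(d). \]
Choose disjoint sets $V_0,V_1\subseteq[n]$ of sizes $d$ and $D-d$ uniformly at random, and let
$V=V_0\cup V_1$. A \emph{cell} is a subset of $[n]\setminus V$. A \emph{block} is a $V_0$-occupied
set $\xi$. We write it as $\xi=z\cup c$ with a cell $z$ and $c\subseteq V_1$, and say that it belongs
to $z$. By Lemma~\ref{lem:chains}(ii),
\begin{equation}\label{eq:counts}
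\E[\#\text{blocks}]=O(dW/2^d),\qquad
\E[\#\text{$V$-occupied cells}]=O\bigl(W/(\beta d^2)\bigr).
\end{equation}

Suppose every block $\xi=z\cup c$ is given a monotone function $\gamma_\xi$ of the variables $V_0$.
The \emph{entry} of $\xi$ is the function $\conj c\wedge\gamma_\xi$. We describe it by $|V_1|$ bits
for $c$ followed by the codeword of $\gamma_\xi$. Its \emph{length} is thus
$|V_1|+\ell(\gamma_\xi)=O(\sqrt\beta)$. A \emph{pattern} is a disjunction of entries of total length
at most $\beta$. Concatenated descriptions can be parsed uniquely, so there are fewer than
$2^{\beta+1}$ patterns. As a monotone function of $D$ variables, a pattern has a monotone conjunctive
normal form (CNF) with at most $D2^D\le\beta^2$ leaves.

For each cell $z$, go through the entries of its blocks and pack them into patterns
$\tau_{z,1},\dots,\tau_{z,q(z)}$, opening a new pattern only when the next entry does not fit. We
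call the result the \emph{table} of $(\gamma_\xi)_\xi$. If $z$ is not $V$-occupied, then $q(z)=0$.
Otherwise all patterns of $z$ except the last have length $\beta-O(\sqrt\beta)$. With $\Lambda(z)$
denoting the total length of the entries of $z$, this gives
\begin{equation}\label{eq:packing}
q(z)\le1+(1+o(1))\,\Lambda(z)/\beta .
\end{equation}
Since $\Lambda(z)=O(2^D)$, all $q(z)$ are bounded by some $q_{\max}=O(d^3)$.
From~\eqref{eq:counts} and~\eqref{eq:packing} we obtain, for any table,
\begin{equation}\label{eq:table}
\E\Bigl[\sum_zq(z)\Bigr]\le\frac{1+o(1)}\beta\,\E\Bigl[\sum_\xi\ell(\gamma_\xi)\Bigr]
+O\Bigl(\frac W{\beta d^2}\Bigr).
\end{equation}

For a block $\xi$, let $g_\xi(v)=f(\xi\cup v)$ for $v\subseteq V_0$, and let
$A_\xi=\{v\subseteq V_0\mid\xi\cup v\in A\}$. The \emph{main table} $\T$ is defined by taking for
$\gamma_\xi$ either $g_\xi$ or the function with set of ones $\up A_\xi$, whichever has the shorter
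codeword. We break ties, and order the entries for packing, by fixed rules.

\begin{lemma}\label{lem:main-table}
The main table satisfies $f=\bigvee_z\bigvee_{i\le q(z)}\conj z\wedge\tau_{z,i}$ and
$\E[\sum_zq(z)]\le(1+o(1))W/\beta$.
\end{lemma}

\begin{proof}
The disjunction equals $\bigvee_\xi\conj\xi\wedge\gamma_\xi$. It is at most $f$ because
$\gamma_\xi\le g_\xi$. It accepts every minterm because $\gamma_\xi=1$ on $A_\xi$. Being monotone, it
equals $f$.

The boundary edges of the functions $g_\xi$ correspond to distinct boundary edges of $f$ with
direction in $V_0$. So $\E[\sum_\xi e(g_\xi)]\le dW_{n-1}$ by Lemma~\ref{lem:chains}(i).
Lemma~\ref{lem:code}(i) and~\eqref{eq:counts} now give
\[ \E\Bigl[\sum_\xi\ell(\gamma_\xi)\Bigr]\le(2+o(1))W_{n-1}+O(W/d^2)=(1+o(1))W. \]
Insert this into~\eqref{eq:table}.
\end{proof}

\subsection{A Network that is Correct on Clean Inputs}\label{sec:clean}

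For the rest of Section~\ref{sec:networks} we use the parameters
\[ \beta=\bigl\lfloor n-n/\sqrt{\log n}\bigr\rfloor,\quad r=\lfloor d^{1/3}\rfloor,\quad
   b_1=\lceil(\log\log n)^2\rceil,\quad b_2=\lceil\log^3n\rceil . \]
Thus $d=\Theta(\log n)$, $2^D\ge n$ and $b_1=O(\log^2d)$. Partition $[n]$ uniformly at random into
sets $V_0,V_1,R,B_1,B_2,U$, where $|R|=r$, $|B_1|=b_1$, $|B_2|=b_2$, and $U$ takes the remaining
variables. Put $B=B_1\cup B_2$.

For $k\in\{1,2\}$, colour the subsets of $B_k$ so that distinct sets of the same colour have equal
size and Hamming distance at least $16$. Greedy colouring within each size needs at most
$(b_k+1)^{16}$ colours in total. A \emph{class} $\kappa$ is given by a colour for $B_1$ and a colour
for $B_2$. It consists of all unions $a_1\cup a_2$ of sets of these two colours. The classes
partition the subsets of $B$, there are $(\log n)^{O(1)}$ of them, and
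\begin{equation}\label{eq:distance}
|a'\setminus a|\ge8\quad\text{for distinct }a,a'\in\kappa .
\end{equation}

Let $\T'$ be any table, $\kappa$ a class and $\sigma$ a star in $R$ with centre $y$. We write cells
as $z=w\cup a_2\cup a_1\cup u$, with parts in $U$, $B_2$, $B_1$ and $R$. Call $z$ a
\emph{$(\kappa,\sigma)$-cell} if $a_1\cup a_2\in\kappa$ and $u\in\sigma$. Our aim is to compute
\[ F(\T',\kappa,\sigma)=\bigvee_{(\kappa,\sigma)\text{-cells }z}\ \bigvee_{i\le q(z)}
   \conj z\wedge\tau_{z,i}. \]

The network $N(\T',\kappa,\sigma)$ is the parallel composition of \emph{layers}
$i=1,\dots,q_{\max}$, which share only the terminals. Layer $i$ is responsible for the
$(\kappa,\sigma)$-cells with $q(z)\ge i$. Divide these cells into as few \emph{groups} as possible,
subject to two rules:
\begin{itemize}
\item the cells of a group have the same part $u$ and the same pattern $\tau_{z,i}$;
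\item the cells of a group have pairwise different parts $a_2$.
\end{itemize}
Each group gets a node, its \emph{hub}. The layer is the union, over its cells
$z=w\cup a_2\cup a_1\cup u$, of the paths
\[ \src\xleftrightarrow{\conj{w\cup y}}[w]\xleftrightarrow{\conj{a_2}}[w,a_2]
   \xleftrightarrow{\conj{a_1}}[w,a_2,a_1]\xleftrightarrow{\conj{u\setminus y}}
   \text{hub of }z\xleftrightarrow{\tau_{z,i}}\snk . \]
Here nodes with equal names are identified, and a link that occurs in several paths is included
once. We speak of links of types 1 to 5, from left to right. The nodes $[w,a_2,a_1]$ are called
\emph{rows}. A row has at most one link of type~4 for each $u\in\sigma$.

An input $x$ is \emph{$\kappa$-clean} if it contains at most one member of $\kappa$, and
\emph{$\sigma$-clean} if it contains at most one member of $\sigma$.

\begin{lemma}\label{lem:clean}
The network $N(\T',\kappa,\sigma)$ accepts all ones of $F(\T',\kappa,\sigma)$. On inputs that are
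both $\kappa$-clean and $\sigma$-clean it agrees with $F(\T',\kappa,\sigma)$.
\end{lemma}

\begin{proof}
If $x$ satisfies a term $\conj z\wedge\tau_{z,i}$, then the path of $z$ in layer $i$ conducts.

Conversely, let $x$ be clean in both senses, and consider a simple conducting path from $\src$ to
$\snk$. It stays within one layer $i$. Its first four links must have types $1,2,3,4$, so it reaches
the hub of a cell $z=w\cup a_2\cup a_1\cup u\subseteq x$. By cleanness, $u$ is the only member of
$\sigma$ contained in $x$. As $\kappa$ consists of all unions of two colours, $a_1$ and $a_2$ are
also the only sets of their respective colours contained in $x$. If the next node is $\snk$, then
$x$ satisfies $\conj z\wedge\tau_{z,i}$, as desired.

Otherwise the next node is the row $[w',a_2',a_1']$ of another cell of the group, and $a_2'\ne a_2$.
The remaining type~4 links of this row belong to members $u'\ne u$ of $\sigma$. They do not conduct,
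since $y\subseteq x$ and $u'\not\subseteq x$. So the path continues to $[w',a_2']$, which forces
$a_1'=a_1$. The other type~3 links at this node carry sets different from $a_1$ and of the same
colour. Its type~2 link carries $a_2'$. None of them conducts, so the path cannot reach $\snk$, a
contradiction.
\end{proof}

Let $\Stars'$ be any partition of the subsets of $R$ into stars. The networks $N(\T',\kappa,\sigma)$,
for all classes $\kappa$ and all $\sigma\in\Stars'$, together have
\[ \rows(\T',\Stars')=\sum_{\sigma\in\Stars'}\ \sum_{\bar z\subseteq U\cup B}\
   \max_{u\in\sigma}q(\bar z\cup u) \]
rows. The next lemma shows that only the links at the rows matter for the cost.

\begin{lemma}\label{lem:cost}
Assume that $\T'$ is determined by $V_0$, $V_1$ and $R$. Then the expected total number of contacts
in these networks is at most
\[ \E\Bigl[\sum_zq(z)\Bigr]+b_1\,\E[\rows(\T',\Stars')]+o(W/n). \]
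\end{lemma}

\begin{proof}
The first two summands pay for the links of types 4 and 3. We treat the other types in turn.

\emph{Type 1.} There are at most $2^r(\log n)^{O(1)}$ layers in all. Each has at most $2^{|U|}$ such
links, of cost at most $n$. The total is at most $2^{n-b_2}\,n(\log n)^{O(1)}=o(W/n)$.

\emph{Type 2.} Let $I=V\cup R\cup B_1$. A node $[w,a_2]$ occurs only if $w\cup a_2$ is $I$-occupied.
By Lemma~\ref{lem:chains}(ii), the expected number of such sets is $O(W\log n/2^{D+r+b_1})$. Each
occurs in at most $2^r(\log n)^{O(1)}$ layers, at a cost of at most $b_2$ per layer. Since $2^D\ge n$,
the expected total is at most $(W/n)(\log n)^{O(1)}2^{-b_1}=o(W/n)$.

\emph{Type 5.} Such a link costs at most $n^2$. It therefore suffices to show that the expected
number of hubs is $2^nn^{-\omega(1)}$. Condition on $V_0$, $V_1$ and $R$. This fixes the table and
the set $U\cup B$, in which $B_2$ is a uniformly random $b_2$-subset. For each $u\subseteq R$, each
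$i\le q_{\max}$ and each pattern $\tau$, consider the family
\[ P=\{\bar z\subseteq U\cup B\mid q(\bar z\cup u)\ge i,\ \tau_{\bar z\cup u,i}=\tau\}. \]
This gives $m\le2^rq_{\max}2^{\beta+1}$ families, of total size $\sum_zq(z)\le2^n$. Let $\lambda(P)$
be the largest number of members of $P$ that have the same intersection with $B_2$. Then $P$ can be
divided into $\lambda(P)$ parts in each of which these intersections are distinct. Hence each class
needs at most $\sum_P\lambda(P)$ hubs.

Now $\lambda(P)^2$ is at most the number of ordered pairs from $P$ that agree on $B_2$. At most
$H=(\mathrm e\log n)^{n/\log n}$ sets are within Hamming distance $n/\log n$ of a given set. Two sets
at a larger distance agree on $B_2$ with probability at most
$(1-1/\log n)^{b_2}\le\exp(-\log^2n)$. Therefore
\[ \E[\lambda(P)]\le\sqrt{H|P|+|P|^2\exp(-\log^2n)}\le\sqrt{H|P|}+|P|\exp(-\tfrac12\log^2n). \]
By the Cauchy--Schwarz inequality,
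\[ \E\Bigl[\sum_P\lambda(P)\Bigr]\le\sqrt{Hm2^n}+2^n\exp(-\tfrac12\log^2n)=2^nn^{-\omega(1)}, \]
because $Hm\le2^{\,n-(1-o(1))n/\sqrt{\log n}}$. Multiplying by the number of classes preserves this
bound.
\end{proof}

\subsection{Two Guards}\label{sec:guards}

We turn to inputs that are not clean. An input with two members of a star contains one additional
variable from $R$. The first guard exploits this. It is given by a second, much smaller table.

\begin{lemma}\label{lem:star-guard}
For every block $\xi$ there is a monotone function $g^*_\xi$ of the variables $V_0$, determined by
$V_0$ and $R$, such that
\begin{equation}\label{eq:star-guard}
g_\xi\le g_\xi^*\qquad\text{and}\qquad
g^*_\xi(v)\le f(\xi\cup v\cup\{j\})\quad\text{for all }v\subseteq V_0,\ j\in R\setminus\xi .
\end{equation}
The table $\T^*$ of $(g^*_\xi)_\xi$, with pattern counts $q^*(z)$, satisfies
$\E[\sum_zq^*(z)]=O(d^{-1/3}\log^2d)\cdot W/n$.
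\end{lemma}

\begin{proof}
Let $X_\xi$ be the set of shallow zeros $v$ of $g_\xi$ such that $f(\xi\cup v\cup\{j\})=0$ for some
$j\in R\setminus\xi$. Let $g^*_\xi$ have the set of zeros $\down(Y(g_\xi)\cup X_\xi)$. These are zeros
of $g_\xi$, so $g_\xi\le g^*_\xi$. If $f(\xi\cup v\cup\{j\})=0$ with $j\in R\setminus\xi$, then $v$ is
a zero of $g_\xi$. It lies in $\down Y(g_\xi)$ if it is deep and in $X_\xi$ if it is shallow. This
proves~\eqref{eq:star-guard}.

Lemma~\ref{lem:fingerprint}, Lemma~\ref{lem:chains}(i) and~\eqref{eq:counts} give
$\E[\sum_\xi|Y(g_\xi)|]=O(Wd^{-1/3}\log d)$. To bound the sets $X_\xi$, put $I=V_0\cup R$. For a zero
$x$ of $f$, let $S(x)=\{j\in I\setminus x\mid f(x+j)=0\}$. Call $x$ a \emph{candidate} if
$x\setminus I$ is $I$-occupied and $|S(x)|\le2d^{1/3}$. This notion depends only on $I$.

If $v\in X_\xi$, then $x=\xi\cup v$ is a candidate, because $v$ is shallow and $r\le d^{1/3}$.
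Moreover, $R$ meets $S(x)$. Given $I$, the set $R$ is a uniformly random $r$-subset of $I$. For a
given candidate it therefore meets $S(x)$ with probability at most $2d^{1/3}r/|I|\le2d^{-1/3}$.

It remains to count candidates. A candidate with $|x\cap I|\le0.6|I|$ is the lower end of at least
$0.4|I|-2d^{1/3}\ge|I|/3$ boundary edges with direction in $I$. By Lemma~\ref{lem:chains}(i), the
expected number of such candidates is at most $3W$. Each $I$-occupied set gives rise to at most
$2^{|I|}\exp(-|I|/50)$ other candidates. By Lemma~\ref{lem:chains}(ii), their expected number is
$O(W)$ as well. Hence $\E[\sum_\xi|X_\xi|]=O(Wd^{-1/3})$.

By Lemma~\ref{lem:code}(ii) and~\eqref{eq:counts}, we get
$\E[\sum_\xi\ell(g^*_\xi)]=O(Wd^{-1/3}\log^2d)$. Now apply~\eqref{eq:table}.
\end{proof}

An input with two members of a class contains eight additional variables from $B$,
by~\eqref{eq:distance}. With this much room, a plain CNF is cheap enough to serve as the second
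guard.

\begin{lemma}\label{lem:class-guard}
There are random monotone CNFs $G_a$, for $a\subseteq B$, in the variables $[n]\setminus B$, of
expected total size $O(2^n/n^2)$, such that the following always holds for all $a\subseteq B$ and
$\bar x\subseteq[n]\setminus B$:
\begin{enumerate}[\upshape(i)]
\item If $f(a\cup\bar x)=1$, then $G_a(\bar x)=1$.
\item If $G_a(\bar x)=1$, then $f(a\cup S\cup\bar x)=1$ for every $8$-element set
$S\subseteq B\setminus a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Select each zero of $f$ with probability $n^{-3}$, independently of each other and of $B$. Call a
point $x$ \emph{exceptional} if $f(x\cup S)=0$ for some $8$-element set $S\subseteq B\setminus x$, but
there is no selected zero $x'\supseteq x$ with $x'\cap B=x\cap B$. Let $X_a$ be the family of all
$\bar x$ such that $a\cup\bar x$ is selected or exceptional. Let $G_a$ have the set of zeros
$\down X_a$. It is a CNF with one clause of at most $n$ variables for each member of $X_a$.

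Selected and exceptional points are zeros of $f$, which gives~(i). If $f(a\cup S\cup\bar x)=0$ for
some $S$ as in~(ii), then $a\cup\bar x$ is exceptional or lies below a selected zero with $B$-part $a$.
In both cases $G_a(\bar x)=0$, which gives~(ii).

For the size bound we show that each point $x$ is exceptional with probability at most $n^{-3}$. Let
$b=|B|=O(\log^3n)$, and let $\Phi$ be the family of $8$-element sets $S\subseteq[n]\setminus x$ with
$f(x\cup S)=0$. If $|\Phi|\le n^4$, then $B$ contains a member of $\Phi$ with probability at most
$n^4(b/n)^8\le n^{-3}$. Suppose $|\Phi|>n^4$, and fix $B$. There are at most $(b+1)^8$ possibilities
for $S\cap B$. Thus the points $x\cup(S\setminus B)$ with $S\in\Phi$ include at least $n^4/(b+1)^8$
distinct zeros, all with the same $B$-part as $x$. The probability that none is selected is at most
$\exp(-n/(b+1)^8)\le n^{-3}$.
\end{proof}

For a class $\kappa$ we put $G(\kappa)=\bigvee_{a\in\kappa}\conj a\wedge G_a$. The expected total
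size of these formulas is $O(2^n/n^2)+|B|2^{|B|}=o(W/n)$.

\subsection{Assembling the Network}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:networks}(i)]
Let $\Stars$ be the random star partition for $R$, and let $\Stars^*$ be the partition into
singletons $\{u\}$ with centre $u$. The network is
\[ N=\bigvee_\kappa\Bigl(G(\kappa)\wedge\bigvee_{\sigma\in\Stars}
   \Bigl(N(\T,\kappa,\sigma)\wedge\bigvee_{u\in\sigma}N(\T^*,\kappa,\{u\})\Bigr)\Bigr). \]

\emph{All ones are accepted.} As $N$ is monotone, it suffices to consider a minterm $x$. Let $\kappa$
be the class of $x\cap B$, let $u=x\cap R$, and let $\sigma$ be the star of $u$. Then $G(\kappa)$
accepts $x$ by Lemma~\ref{lem:class-guard}(i). The set $\xi=x\setminus V_0$ is a block, and both
$\gamma_\xi$ and $g^*_\xi$ take the value $1$ at $x\cap V_0$. By Lemma~\ref{lem:clean}, the networks
$N(\T,\kappa,\sigma)$ and $N(\T^*,\kappa,\{u\})$ accept $x$.

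\emph{Only ones are accepted.} Suppose that $G(\kappa)$, $N(\T,\kappa,\sigma)$ and
$N(\T^*,\kappa,\{u\})$ all accept $x$, where $u\in\sigma$. There are three cases.
\begin{enumerate}[(a)]
\item The input $x$ is not $\kappa$-clean. Some $a\in\kappa$ satisfies $a\subseteq x$ and
$G_a(x\setminus B)=1$. Another member of $\kappa$ is also contained in $x$, so
$|(x\cap B)\setminus a|\ge8$ by~\eqref{eq:distance}. Lemma~\ref{lem:class-guard}(ii) yields $f(x)=1$.

\item The input $x$ is $\kappa$-clean but not $\sigma$-clean. Every input is $\{u\}$-clean, so
Lemma~\ref{lem:clean} applies to $N(\T^*,\kappa,\{u\})$. It provides a block $\xi\subseteq x$ with
$\xi\cap R=u$ and $g^*_\xi(x\cap V_0)=1$. The input contains another member $u'$ of $\sigma$. Since
$|u'|=|u|$, there is some $j\in u'\setminus u$, and $j\in R\setminus\xi$. By~\eqref{eq:star-guard},
$f(x)\ge f(\xi\cup(x\cap V_0)\cup\{j\})=1$.

\item The input $x$ is clean in both senses. Then Lemma~\ref{lem:clean} shows that it is a one of
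$F(\T,\kappa,\sigma)$, and $f(x)=1$ by Lemma~\ref{lem:main-table}.
\end{enumerate}

\emph{The number of contacts.} The formulas $G(\kappa)$ have expected cost $o(W/n)$. For the table
$\T^*$ we have $\rows(\T^*,\Stars^*)=\sum_zq^*(z)$. By Lemmas~\ref{lem:cost}
and~\ref{lem:star-guard}, and since $b_1=O(\log^2d)$, the networks $N(\T^*,\kappa,\{u\})$ have
expected total cost $o(W/n)$ as well.

For the main table we have to count rows. Lemma~\ref{lem:code}(ii), applied to $\up A_\xi$, gives
\[ \Lambda(z)\le4\log d\cdot\#\{v\subseteq V\mid z\cup v\in A\}
   +O(2^d/d^3)\cdot\#\{\text{blocks of }z\}. \]
Furthermore, for every star $\sigma$ and every $\bar z\subseteq U\cup B$,
\[ \max_{u\in\sigma}\#\{v\subseteq V\mid\bar z\cup u\cup v\in A\}
   \le\sum_{v\subseteq V}\min(\mu(\sigma,\bar z\cup v),1). \]
Together with~\eqref{eq:packing}, these inequalities show that $\rows(\T,\Stars)$ is at most
\[ \#\{\text{$V$-occupied cells}\}+O\Bigl(\frac{2^d}{nd^3}\Bigr)\#\{\text{blocks}\}
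   +O\Bigl(\frac{\log d}n\Bigr)\sum_{\sigma\in\Stars}\ \sum_{\bar x\subseteq[n]\setminus R}
   \min(\mu(\sigma,\bar x),1). \]
By~\eqref{eq:counts} and Lemma~\ref{lem:stars} with $h=1$, the expectation of this is
$O(d^{-1/6}\log^3d)\cdot W/n$. Hence $b_1\E[\rows(\T,\Stars)]=o(W/n)$. By Lemmas~\ref{lem:cost}
and~\ref{lem:main-table}, the networks $N(\T,\kappa,\sigma)$ have expected total cost at most
$(1+o(1))W/\beta+o(W/n)=(1+o(1))W/n$.

Each of the component networks occurs exactly once in $N$. So some outcome of the random choices
gives a network for $f$ with at most $(1+o(1))W/n$ contacts.
\end{proof}

\begin{remark}
In Lemma~\ref{lem:main-table} one may use $\E[\sum_\xi e(g_\xi)]\le d\,e(f)/n$ in place of the
worst-case bound. The network then has at most $2e(f)/n^2+o(W/n)$ contacts. Consequently, a monotone
function can be asymptotically hardest only if it has asymptotically as many boundary edges as the
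majority function.
\end{remark}

\section{Optimal Monotone Formulas}\label{sec:formulas}

In a formula there are no unwanted paths, so no guards are needed. On the other hand, a pattern can
now be shared only within a star. We therefore use large stars and a dictionary of fewer than $n$
patterns.

\begin{proof}[Proof of Theorem~\ref{thm:formulas}(i)]
Let $f$ be non-constant. Apply Section~\ref{sec:tables} with
$\beta=\lfloor\log n-12\log\log n\rfloor$. Split $[n]\setminus V$ uniformly at random into a set $U$
of size $\lceil2\log n\rceil$ and a set $R$ of size $r=n-O(\log n)$. Let $\Stars$ be the random star
partition for $R$, and write $y_\sigma$ for the centre of $\sigma$.

For $\sigma\in\Stars$, $w\subseteq U$ and a pattern $\tau$, let $\sigma(w,\tau)$ be the set of
$u\in\sigma$ such that the main table lists $\tau$ for the cell $w\cup u$. Regrouping the terms in
Lemma~\ref{lem:main-table} gives
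\begin{equation}\label{eq:formula}
f=\bigvee_{\sigma\in\Stars}\Bigl(\conj{y_\sigma}\wedge
  \bigvee_{(w,\tau):\,\sigma(w,\tau)\ne\emptyset}
  \Bigl(\conj w\wedge\tau\wedge\bigvee_{u\in\sigma(w,\tau)}\conj{u\setminus y_\sigma}\Bigr)\Bigr).
\end{equation}
Each $\tau$ is written as a monotone CNF, and constants are removed by simplification.

\emph{Size.} The innermost disjunctions have at most $\sum_zq(z)$ leaves in total. The expectation of
this is at most $(1+o(1))W/\log n$. The conjunctions $\conj{y_\sigma}$ have at most
$n2^r\le2^n/n=O(W/\sqrt n)$ leaves.

Each triple $(\sigma,w,\tau)$ in~\eqref{eq:formula} costs at most $|U|+\beta^2=O(\log^2n)$ further
leaves. Put $h=2^{\beta+1}=O(n/\log^{12}n)$. There are fewer than $h$ patterns, and $q(z)$ is at most
the number of minterms $z\cup v$ with $v\subseteq V$. So for fixed $\sigma$ and $w$, the number of
triples is at most
\[ \min\Bigl(h,\sum_{v\subseteq V}\mu(\sigma,w\cup v)\Bigr)
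   \le\sum_{v\subseteq V}\min(\mu(\sigma,w\cup v),h). \]
By Lemma~\ref{lem:stars}, the expected number of triples is $O(W\sqrt{h/r}\log^2r)=O(W/\log^4n)$.
Their expected cost is $O(W/\log^2n)$. Hence for some outcome the formula has
$L\le(1+o(1))W/\log n$ leaves.

\emph{Depth.} Merge each CNF $\tau$ into the conjunction surrounding it. Then~\eqref{eq:formula} has
at most five levels of gates of unbounded fan-in. Consider one such gate, and suppose its inputs have
already been realised with depths $t_1,\dots,t_m$. Put $t=\lceil\log\sum_i2^{t_i}\rceil$. By Kraft's
theorem there is a binary tree whose $i$-th leaf has depth at most $t-t_i$. So the gate can be
realised with depth at most $t$, where $2^t\le2\sum_i2^{t_i}$. (This is the merging bound
of~\cite{Gol76}.) Working upwards through the five levels, we obtain a binary formula with the same
leaves and depth at most $\log L+5$.
\end{proof}

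\section{The Matching Lower Bounds}

For completeness we recall the counting argument. It uses the following classical estimates.

\begin{fact}[\cite{RS42,Sha49}, see also {\cite[Chapter~1]{Juk12}}]\label{fact:counting}
There is a constant $c$ such that the following holds for all $n,k\ge1$, with negated variables
allowed.
\begin{enumerate}[\upshape(i)]
\item Contact networks with at most $k$ contacts compute at most $(cnk)^k$ functions of $n$ variables.
\item Formulas with at most $k$ leaves compute at most $(cn)^k$ functions of $n$ variables.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorems~\ref{thm:networks}(ii) and~\ref{thm:formulas}(ii)]
Every assignment of values to the points of size $\lfloor n/2\rfloor$ extends to a monotone function,
so there are at least $2^W$ monotone functions. Take $k=\lfloor(1-\varepsilon)W/n\rfloor$ in
Fact~\ref{fact:counting}(i) and $k=\lfloor(1-\varepsilon)W/\log n\rfloor$ in
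Fact~\ref{fact:counting}(ii). Both bounds are then at most $2^{(1-\varepsilon+o(1))W}=o(2^W)$.
Finally, a formula of depth $t$ has at most $2^t$ leaves.
\end{proof}

\section{Conclusion}

We have shown that monotone contact networks and monotone formulas attain the counting bound on the
class of all monotone functions. Both constructions charge the description of a function to its
boundary edges. For networks, the additional step is to tolerate unwanted paths and to confine them
to inputs on which a rough approximation of the function already gives the right answer.

Our error terms tend to zero slowly, and the second-order terms of $K_+(n)$ and $L_+(n)$ remain
unknown. It would be interesting to know whether negations make a difference at that level of
precision. For the depth, an additive gap of $5+o(1)$ between the upper and the lower bound is left.

\end{document}
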